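\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\DC}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\CExt}{\mathcal{E}xt}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Coh}{\mathrm{Coh}}
\numberwithin{equation}{section}

\begin{document}

\title[Chern characters of semistable sheaves]{Chern characters of semistable sheaves on cubic threefolds and other del Pezzo threefolds}
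\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth cubic threefold, quartic double solid, or intersection of two quadrics in $\PB^{5}$. We determine all Chern characters, $\ch_{3}$ included, of slope semistable sheaves on $X$ of arbitrary rank and discriminant whose slope keeps an explicit distance from the integers. For the cubic this distance is $(\sqrt{21}-3)/6$. We do the same when the first Chern class is $0$ or $\pm1$ modulo the rank. For coprime rank and first Chern class, these results decide whether the Gieseker moduli space is non-empty.
\end{abstract}

\maketitle

\section{Introduction}

The first thing to ask about a moduli space of sheaves is whether it is empty. On $\PB^{2}$, Dr\'ezet--Le Potier \cite{DLP85} answered this for every Chern character. On Fano threefolds, the known answers proceed one rank at a time. On $\PB^{3}$, rank two is due to Okonek--Spindler \cite{OS85}, rank three to Mir\'o-Roig \cite{MR87}, and rank four to Schmidt \cite{Sch23}. Rank two sheaves with maximal third Chern class were studied by Tikhomirov--Vassiliev \cite{TV24} on the quadric and by Vassiliev \cite{Vas26} on the quintic del Pezzo threefold.

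On a cubic threefold, sharp bounds have been found for individual classes of small rank, notably by Bayer et al.\ \cite{BBF+} and Ma--Yang \cite{MY24}. The latter paper singles out the classification of Chern characters as a central problem. Li--Lin--Pertusi--Zhao \cite{LLPZ24} settled non-emptiness for Bridgeland moduli spaces in the Kuznetsov component, whose classes form a rank two sublattice of the rank four numerical Grothendieck group.

In this paper, we solve the classification problem in all ranks at once over a large range of slopes. Let $X$ be a smooth complex Fano threefold with
$$
\mathrm{Pic}(X)=\ZN H,\qquad K_{X}=-2H,\qquad d:=H^{3}\in\{2,3,4\}.
$$
Thus $X$ is a quartic double solid, a cubic threefold, or an intersection of two quadrics. The words \emph{stable} and \emph{semistable} refer to slope stability of torsion-free sheaves. We record the Chern character of $F\in\DC(X)$ by four integers $[F]=(r,c,m,g)$, where
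$$
\ch_{0}(F)=r,\quad \ch_{1}(F)=cH,\quad H\cdot\ch_{2}(F)=\frac{dc}{2}-m,\quad \ch_{3}(F)=g-\Big(1-\frac{d}{6}\Big)c .
$$
The slope is $\mu=c/r$, and $g=\chi(F(-H))$. For a curve $C\subset X$ one has $[I_{C}(H)]=(1,1,\deg C,p_{a}(C))$, so $m$ and $g$ play the roles of degree and genus. After a twist, a sheaf of positive rank satisfies $0<\mu\leq1$.

Our first result bounds the second Chern character. For sheaves, it strengthens Li's inequality \cite[Proposition 3.2]{Li19a}.

\begin{thm}\label{thm-BG}
Every semistable sheaf on $X$ with $0<\mu<1$ satisfies
$$
m\geq\min\{dc,\;r,\;d(r-c)\}.
$$
\end{thm}

To treat the third Chern character, define $\pi:\ZN_{\geq0}\to\ZN_{\geq0}$ by
$$
\pi(n)=0\ \ (0\leq n<d),\qquad \pi(d)=1,\qquad \pi(n+d)=\pi(n)+n\ \ (n\geq1).
$$
For $d=3$ and $n\geq1$ this is $\lfloor n(n-3)/6\rfloor+1$. Let $\theta$ be the positive root of $d\theta(\theta+1)=1$. It is irrational, and approximately $0.366$, $0.264$, $0.207$ for $d=2,3,4$. The following is our main result.

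\begin{thm}\label{thm-main}
Let $(r,c,m,g)\in\ZN^{4}$ with $r\geq1$ and
$$
\mu=c/r\in[\theta,1-\theta]\cup\{\tfrac{1}{d+1},\tfrac{d}{d+1}\}.
$$
There is a semistable sheaf $F$ with $[F]=(r,c,m,g)$ if and only if there are integers $b,x,s,y\geq0$, with $x=0$ when $b=0$, such that
\begin{gather}
m\geq\Big\lceil\frac{c-b}{\mu}\Big\rceil+db+x-s,\qquad g\leq b-1+\pi(d+x)-y,\label{cond1}\\
ds+(d-1)y\leq\min\big\{c-b,\ \mu\big((d+1)s+dy\big)\big\}.\label{cond2}
\end{gather}
\end{thm}

Only finitely many $(b,x,s,y)$ need to be tested. If $\mu\leq1-\frac1d$, then \eqref{cond2} forces $s=0$, and one may take $y=0$. For the slopes in Theorem \ref{thm-main}, the bound of Theorem \ref{thm-BG} is attained in every rank (Remark \ref{rem-sharp}).

We also treat three families of slopes which reach or approach the integers. They contain, up to a twist, the classes with first Chern class $-H$ studied in \cite{BBF+,MY24}. Put $\varrho(1):=0$, and for $n\geq2$ let $\varrho(n)$ be the least $m\geq0$ with $m+\pi(m)\geq n$.

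\begin{thm}\label{thm-ends}
Let $r\geq1$. In each case below, the stated condition is necessary and sufficient for the existence of a semistable sheaf $F$ with $[F]=(r,c,m,g)$.
\begin{enumerate}
\item[(1)] $c=r$: either $m=0$ and $g\leq r$, or $m\geq1$ and $g\leq r-1+\pi(m)$.
\item[(2)] $c=1<r$: $m\geq\varrho(r)$ and $g\leq\pi(m)$.
\item[(3)] $c=r-1>0$: there are integers $0\leq b\leq c$ and $x\geq0$, with $x=0$ when $b=0$, such that $m\geq\varrho(r-b)+db+x$ and $g\leq b-1+\pi(d+x)$.
\end{enumerate}
\end{thm}

Together, Theorems \ref{thm-main} and \ref{thm-ends} cover every class of positive rank at most $2d+2$, hence every positive rank up to eight on a cubic threefold (Remark \ref{rem-low}). If $\gcd(r,c)=1$, then slope semistability and Gieseker stability agree, so the theorems say exactly when the Gieseker moduli space is non-empty. As a special case, we answer the question raised in \cite[Remark 4.5]{MY24} (Corollary \ref{cor-Ku}). Two things remain open: the other slopes within distance $\theta$ of an integer, and the refinement to Gieseker semistability when $\gcd(r,c)>1$.

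The proofs list no walls, which is why the rank can be arbitrary. We split a sheaf into two pieces in a tilted heart, as used in \cite{BMT14}. The first piece has no relevant cohomology in degree two. The second obeys a Castelnuovo bound, which we prove by twisting it and splitting again. The splitting is modelled on the Brill--Noether slope of \cite{Li19b}, but the only inequality we assume is Bogomolov's.

Three further ideas come from earlier work. Arguing with a minimal counterexample goes back to \cite{Li19a}. Bounding $\ch_{2}$ by comparing $\ch_{3}$ of a sheaf and of its dual is used in \cite{Sch23}. Building stable objects along empty lattice triangles is the method of \cite{LLPZ24}.

Section \ref{sec-prelim} sets up the invariants and the splitting. Section \ref{sec-Cast} contains the Castelnuovo bound, and Section \ref{sec-BG} the proof of Theorem \ref{thm-BG}. The extremal sheaves are constructed in Section \ref{sec-exist}. Theorems \ref{thm-main} and \ref{thm-ends} are proved in Sections \ref{sec-main} and \ref{sec-ends}.

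\section{Preliminaries}\label{sec-prelim}

We use \cite{HL10} for slope stability and \cite{IP99} for the following facts. The system $|H|$ is base point free, $h^{0}(\CO_{X}(H))=d+2$, and $H\cdot c_{2}(X)=12$. A general $Y\in|H|$ is a del Pezzo surface of degree $d$. Lines cover $X$, so a general line misses any given subset of codimension two.

\subsection{Numerical invariants}

For $[F]=(r,c,m,g)$, put $x(F):=m-dc$. The functions $r,c,m,g,x$ are additive. The Hirzebruch--Riemann--Roch theorem gives
\begin{equation}\label{twist}
[F(H)]=\big(r,\ c+r,\ x(F),\ g+r-x(F)\big)
\end{equation}
and, for $[F_{i}]=(r_{i},c_{i},m_{i},g_{i})$,
\begin{equation}\label{euler}
\chi(F_{2},F_{1})=r_{1}r_{2}+(r_{2}-c_{2})(dc_{1}-m_{1})-(r_{1}+c_{1})m_{2}+r_{2}g_{1}-r_{1}g_{2}.
\end{equation}
In particular, $\chi(F,\CO_{X})=-\chi(F(-2H))=r-m-g$. For a semistable sheaf, Bogomolov's inequality takes the equivalent forms
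\begin{equation}\label{bog}
m\geq\tfrac{d}{2}\,r\mu(1-\mu),\qquad x\geq-\tfrac{d}{2}\,r\mu(1+\mu).
\end{equation}

A sheaf \emph{has slopes in} an interval if it is torsion-free and the slopes of its Harder--Narasimhan factors lie in that interval. The zero sheaf is allowed. For a torsion-free sheaf $F$, put $F^{*}:=F^{\vee}(H)$. Then $c(F^{*})=r-c$ and $m(F^{*})=m(F^{\vee\vee})\leq m$. If $F$ is reflexive, the formula for $\chi(F,\CO_{X})$ gives
\begin{equation}\label{dual}
g(F)+g(F^{*})=r-m+\mathrm{length}\,\CExt^{1}(F,\CO_{X}).
\end{equation}

\begin{rem}\label{rem-trivial}
A saturated subsheaf of $U\otimes\CO_{X}$ with $c=0$ equals $W\otimes\CO_{X}$ for a subspace $W\subset U$, because its Pl\"ucker coordinates are constant.
\end{rem}

Induction on $n$ shows that $\pi$ is non-decreasing and that
\begin{equation}\label{pi}
\pi(n+n')\geq\pi(n)+\pi(n');\qquad\text{in particular, }\ \pi(n+d)\geq\pi(n)+1 .
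\end{equation}

\subsection{Tilted hearts}

For $\beta\in\ZN$, let $\Coh^{\beta}(X)\subset\DC(X)$ consist of the complexes $G$ with cohomology in degrees $-1$ and $0$ such that $\CH^{-1}(G)$ has slopes $\leq\beta$ and $\CH^{0}(G)$ modulo torsion has slopes $>\beta$. This is the heart of a bounded $t$-structure \cite{HRS96}. We write $\A:=\Coh^{0}(X)$.

Every $G\in\A$ has $c(G)\geq0$. If $c(G)=0$, then $\CH^{-1}(G)$ is zero or semistable of slope $0$, and $\CH^{0}(G)$ is supported in dimension at most one. By \eqref{bog},
\begin{equation}\label{czero}
G\in\A,\ c(G)=0\ \Longrightarrow\ x(G)\leq0 .
\end{equation}

\begin{defn}
Let $\CC$ be the class of objects of $\A$ all of whose non-zero subobjects have $c>0$ and $x\geq0$. Let $\T$ be the class of $A\in\A$ with $\Hom(A,B)=0$ for all $B\in\CC$.
\end{defn}

The class $\CC$ is closed under subobjects and extensions.

\begin{lem}\label{lem-split}
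\begin{enumerate}
\item[(1)] Every $F\in\A$ fits into an exact sequence in $\A$
\begin{equation}\label{split}
0\to A\to F\to B\to0,\qquad A\in\T,\quad B\in\CC .
\end{equation}
\item[(2)] $\CO_{X}(-H)[1]\in\CC$.
\item[(3)] If $A\in\T$, then $g(A)\leq h^{0}(A(-H))$. If moreover $A$ is a sheaf with slopes in $(0,1)$, then $g(A)=-h^{1}(A(-H))\leq0$.
\item[(4)] If $F$ is a sheaf with slopes in $(0,\mu]$, then so is every subobject of $F$ in $\A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $F\notin\T$, then $F$ has a non-zero quotient in $\CC$, and the kernel has smaller $c$. Repeat with the kernel. The process stops, and $\CC$ is closed under extensions.

(2) By the description above, an object of $\A$ with $c=0$ has no non-zero map to $\CO_{X}(-H)[1]$. So a non-zero subobject has $c=1$, and its quotient has $c=0$. Since $x(\CO_{X}(-H)[1])=0$, the claim follows from \eqref{czero}.

(3) Serre duality and (2) give $H^{2}(A(-H))\cong\Hom(A,\CO_{X}(-H)[1])^{\vee}=0$. This proves the inequality. If $A$ has slopes in $(0,1)$, then also $H^{0}(A(-H))=H^{3}(A(-H))=0$.

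(4) A subobject $A$ is a sheaf, and there is an exact sequence of sheaves $0\to\CH^{-1}(F/A)\to A\to F$. Hence $A$ is torsion-free with slopes $\leq\mu$. Its slopes are positive because $A\in\A$.
\end{proof}

\subsection{Farey parents}\label{sec-farey}

Let $\mu=c/r\in(0,1)$ be in lowest terms. There is a unique decomposition
$$
(r,c)=(r_{1},c_{1})+(r_{2},c_{2}),\qquad r_{i}\geq1,\quad 0\leq c_{i}\leq r_{i},\quad r_{1}c_{2}-r_{2}c_{1}=1 .
$$
The fractions $\mu_{i}=c_{i}/r_{i}$ are the \emph{parents} of $\mu$, and $\mu_{1}<\mu<\mu_{2}$. We recall three standard facts.
\begin{itemize}
\item A fraction strictly between $\mu_{1}$ and $\mu_{2}$ has denominator at least $r$.
\item If $\mu$ lies strictly between two Farey neighbours, then $\mu_{1},\mu_{2}$ lie in the closed interval they bound.
\item If $\mu_{i}\in(0,1)$, the closed interval bounded by its parents contains $[\mu_{1},\mu_{2}]$.
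\end{itemize}

If $c\geq2$, then $c_{1},c_{2}\geq1$. The triangle with vertices $0$, $(r_{1},c_{1})$, $(r,c)$ contains no other lattice point. Therefore, for $0\leq j\leq c$,
\begin{equation}\label{ceil}
\Big\lceil\frac{jr}{c}\Big\rceil=\Big\lceil\frac{j_{1}r_{1}}{c_{1}}\Big\rceil+\Big\lceil\frac{j_{2}r_{2}}{c_{2}}\Big\rceil,
\qquad j_{1}:=\min\{j,c_{1}\},\quad j_{2}:=j-j_{1}.
\end{equation}
This identity uses only $c_{1},c_{2}\geq1$ and $r_{1}c_{2}-r_{2}c_{1}=1$.

Let $\Sigma$ be the set of rational $\mu\in(0,1)$ with $\mu_{2}>\theta$ and $\mu_{1}<1-\theta$. It is symmetric under $\mu\mapsto1-\mu$, and closed under taking parents in $(0,1)$. Since $\frac{1}{d+1}<\theta<\frac1d$, it lies in $[\frac{1}{d+1},\frac{d}{d+1}]$ and contains all the slopes of Theorem \ref{thm-main}. We will prove that theorem for every $\mu\in\Sigma$.

\begin{lem}\label{lem-num}
If $\mu\in\Sigma$, then $u:=r_{1}r_{2}-dc_{2}(r_{1}+c_{1})-1$ is negative.
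\end{lem}

\begin{proof}
If $\mu_{1}>\theta$, then $d\mu_{2}(1+\mu_{1})>1$ and we are done. Otherwise put $q_{i}:=r_{i}^{2}-dc_{i}(r_{i}+c_{i})$, so that $q_{1}>0>q_{2}$. Expanding and using $r_{1}c_{2}-r_{2}c_{1}=1$, we find $u(u+d+2)=q_{1}q_{2}-1<0$. Hence $u<0$.
\end{proof}

\section{A Castelnuovo bound for complexes}\label{sec-Cast}

In this section we bound $g$ on $\CC$. The bound does not involve the rank.

\begin{lem}\label{lem-sections}
Let $B\in\CC$. Then $B\in\Coh^{-1}(X)$ and $h^{0}(B)-r(B)\leq c(B)$. The inequality is strict if $x(B)>0$.
\end{lem}

\begin{proof}
Let $Q$ be the cone of the evaluation map $H^{0}(B)\otimes\CO_{X}\to B$. Then
$$
0\to B\to Q\to H^{0}(B)\otimes\CO_{X}[1]\to0
$$
is exact in $\A$. We claim that $\CH^{-1}(Q)$ has slopes $\leq-1$.

Suppose $\CH^{-1}(Q)\neq0$, and let $N$ be the first step of its Harder--Narasimhan filtration. Then $N[1]\subset Q$ in $\A$. Put $N':=N[1]\cap B$, and let $N''$ be the image of $N[1]$ in $H^{0}(B)\otimes\CO_{X}[1]$. Both $N''$ and its cokernel have $c=0$, and their values of $x$ add up to $0$. So $x(N'')=0$ by \eqref{czero}. Thus $x(N)=-x(N')\leq0$, and \eqref{bog} excludes $-1<\mu(N)<0$.

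If $\mu(N)=0$, then $c(N')=0$, so $N'=0$. Then $N$ is a saturated subsheaf of $H^{0}(B)\otimes\CO_{X}$, and $N=W\otimes\CO_{X}$ by Remark \ref{rem-trivial}. Since $N[1]$ lifts to $Q$, the evaluation map vanishes on $W\otimes\CO_{X}$. This is impossible, and the claim follows.

As $\CH^{-1}(B)\subset\CH^{-1}(Q)$, we get $B\in\Coh^{-1}(X)$. Moreover,
$$
h^{0}(B)-r(B)=-r(Q)\leq r(\CH^{-1}(Q))\leq-c(\CH^{-1}(Q))\leq c(Q)=c(B).
$$
If equality holds, then $\CH^{-1}(Q)$ is zero or semistable of slope $-1$, and $\CH^{0}(Q)$ is supported in dimension at most one. Then $x(B)=x(Q)\leq0$ by \eqref{bog}.
\end{proof}

\begin{lem}\label{lem-sub}
Let $B\in\CC$. Every subobject $G$ of $B$ in $\Coh^{-1}(X)$ has $x(G)\geq0$.
\end{lem}

\begin{proof}
The Harder--Narasimhan filtration of $\CH^{0}(G)$ gives an exact sequence $0\to G'\to G\to G''\to0$ in $\Coh^{-1}(X)$, where $G'\in\A$ and $G''$ is a sheaf with slopes in $(-1,0]$. By \eqref{bog}, $x(G'')\geq0$.

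Form the quotient $B/G'$ in $\Coh^{-1}(X)$. Its $\CH^{0}$ is a quotient of $\CH^{0}(B)$, so $B/G'\in\A$. Hence $G'$ is a subobject of $B$ in $\A$, and $x(G')\geq0$.
\end{proof}

\begin{prop}\label{prop-Cast}
Every $B\in\CC$ satisfies
$$
g(B)\leq c(B)-1+\pi(d+x(B))\leq\pi(m(B)).
$$
\end{prop}

\begin{proof}
All three terms vanish for $B=0$. For $B\neq0$, the second inequality follows from \eqref{pi}. We prove the first by induction on $x:=x(B)$.

By Lemma \ref{lem-sections}, $B(H)\in\A$. Let
$$
0\to A'\to B(H)\to B'\to0
$$
be its decomposition \eqref{split}. Then $A'(-H)$ is a subobject of $B$ in $\Coh^{-1}(X)$. This heart contains $\CO_{X}$, so Lemma \ref{lem-split}(3) gives $g(A')\leq h^{0}(A'(-H))\leq h^{0}(B)$. By \eqref{twist},
\begin{equation}\label{step}
g(B)=g(A')+g(B')-r(B)+x\leq h^{0}(B)-r(B)+x+g(B').
\end{equation}
Lemma \ref{lem-sub} and \eqref{twist} give $m(A')=x(A'(-H))\geq0$. Hence
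$$
x(B')+dc(B')=m(B')\leq m(B(H))=x .
$$

If $x=0$, then $B'=0$, and \eqref{step} and Lemma \ref{lem-sections} give $g(B)\leq c(B)$. If $x>0$, then $x(B')<x$, so $g(B')\leq\pi(m(B'))\leq\pi(x)$ by induction. The strict inequality in Lemma \ref{lem-sections} now yields
$$
g(B)\leq c(B)-1+x+\pi(x)=c(B)-1+\pi(d+x).\qedhere
$$
\end{proof}

\begin{cor}\label{cor-g}
A sheaf with slopes in $(0,1)$ satisfies $g\leq\pi(m)$.
\end{cor}

\begin{proof}
In \eqref{split}, the sheaf $A$ has slopes in $(0,1)$. So $g(A)\leq0$ and $m(A)\geq0$. Now apply Proposition \ref{prop-Cast} to $B$.
\end{proof}

\section{Proof of Theorem \ref{thm-BG}}\label{sec-BG}

\subsection{The inequality}

Put $\delta(\mu):=\min\{d,\,1/\mu,\,d(1/\mu-1)\}$. This function is non-increasing on $(0,1)$, and Theorem \ref{thm-BG} asserts that $m/c\geq\delta(\mu)$.

\begin{lem}\label{lem-descent}
Let $F$ be semistable with $0<\mu<1$ and $m<dc$. If $F\notin\T$, there is a semistable sheaf $G$ with
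$$
0<\mu(G)\leq\mu,\qquad m(G)/c(G)<m/c,\qquad m(G)<m .
$$
\end{lem}

\begin{proof}
In \eqref{split} we have $B\neq0$ and $m(B)/c(B)\geq d>m/c$. So $A\neq0$, $0<c(A)<c$, and $m(A)/c(A)<m/c$. Some Harder--Narasimhan factor $G$ of $A$ therefore satisfies $m(G)/c(G)<m/c$. Its slope lies in $(0,\mu]$. Finally $c(G)<c$, and $m>0$ by \eqref{bog}, so $m(G)<m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-BG}]
By \eqref{bog}, $m$ is a positive integer. Suppose that $F$ is a counterexample with minimal $m$. Passing to the double dual, we may assume that $F$ is reflexive. Then $F^{*}$ is a counterexample with the same $m$.

If $F\notin\T$, the sheaf $G$ of Lemma \ref{lem-descent} is a smaller counterexample, because $\delta$ is non-increasing. So $F\in\T$, and likewise $F^{*}\in\T$. Lemma \ref{lem-split}(3) and \eqref{dual} give $r-m\leq g(F)+g(F^{*})\leq0$. This contradicts $m<r$.
\end{proof}

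Theorem \ref{thm-BG} and Lemma \ref{lem-descent} have the following immediate consequence.

\begin{cor}\label{cor-equality}
If $F$ is semistable with $1-\frac1d<\mu<1$ and $m=d(r-c)$, then $F\in\T$.
\end{cor}

\subsection{Sheaves with $m<r$}

For slopes above $1-\frac1d$, a sheaf in $\T$ can have $m<r$. The next result shows that its $g$ must then be correspondingly small.

\begin{prop}\label{prop-growth}
Let $1-\frac1d<\mu<1$, and let $A\in\T$ be a sheaf with slopes in $(0,\mu]$. Put $y:=-g(A)$, and suppose that $0<s\leq r(A)-m(A)$. Then
$$
ds+(d-1)y\leq\mu\big((d+1)s+dy\big).
$$
\end{prop}

\begin{proof}
We have $h^{1}(A(-H))=y$. Since $H^{3}(A(-2H))\cong\Hom(A,\CO_{X})^{\vee}=0$, we also have
$$
h^{1}(A(-2H))\geq-\chi(A(-2H))=r(A)-m(A)-g(A)\geq s+y .
$$
Let $V:=H^{0}(\CO_{X}(H))$. For $W\subset H^{1}(A(-2H))$, write $VW\subset H^{1}(A(-H))$ for the image of $V\otimes W$. Choose $W\neq0$ for which $t:=\dim VW/\dim W$ is minimal. Then $t\leq y/(s+y)<1$. Put $U:=\ker(V\otimes W\to VW)$, and consider the natural map
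$$
\varphi:U\otimes\CO_{X}(H)\to W\otimes\CO_{X}(2H).
$$

{\bf Step 1:} $\varphi$ is surjective. Otherwise there are $p\in X$ and $0\neq\lambda\in W^{\vee}$ such that $\mathrm{ev}_{p}\otimes\lambda$ vanishes on $U$. It descends to a non-zero functional on $VW$ which kills $V\cdot\ker\lambda$. Thus $\dim W>\dim VW\geq1$, and the ratio for $\ker\lambda$ is at most $(\dim VW-1)/(\dim W-1)<t$. This contradicts the choice of $W$.

So $K:=\ker\varphi$ is a vector bundle with
$$
\mu(K)=\frac{d-t}{d+1-t}\geq\frac{ds+(d-1)y}{(d+1)s+dy},\qquad m(K)=d\big(r(K)-c(K)\big).
$$
It suffices to prove $\mu(K)\leq\mu$. The tautological map $W\otimes\CO_{X}(2H)\to A[1]$ composes to zero with $\varphi$, so it factors through $K[1]$. We obtain a map $f:K\to A$ which induces the inclusion
$$
W\cong H^{1}(K(-2H))\hookrightarrow H^{1}(A(-2H)).
$$

{\bf Step 2:} $K^{*}\in\CC$. Since $H^{0}(K(-H))=0$, Remark \ref{rem-trivial} shows that $K$ has slopes $<1$. So $K^{*}\in\A$. Dualizing $\varphi$ gives an exact sequence in $\A$
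$$
0\to K^{*}\to W^{\vee}\otimes\CO_{X}(-H)[1]\to U^{\vee}\otimes\CO_{X}[1]\to0,
$$
and we conclude by Lemma \ref{lem-split}(2).

{\bf Step 3:} Suppose that $\mu(K)>\mu$. Let $K_{1}$ be the first step of the Harder--Narasimhan filtration of $K$, and put $K_{2}:=K/K_{1}$. Then $K_{2}^{*}$ is a subobject of $K^{*}$ in $\A$, so Step 2 gives
$$
m(K_{2})\geq m(K_{2}^{*})\geq dc(K_{2}^{*})=d\big(r(K_{2})-c(K_{2})\big).
$$
Hence $m(K_{1})\leq d(r(K_{1})-c(K_{1}))<r(K_{1})$. By Theorem \ref{thm-BG} and Corollary \ref{cor-equality}, $K_{1}\in\T$, so $g(K_{1})\leq0$. As at the start of the proof,
$$
h^{1}(K_{1}(-2H))\geq r(K_{1})-m(K_{1})-g(K_{1})>0 .
$$
This group injects into $H^{1}(K(-2H))$, because $H^{0}(K_{2}(-2H))=0$. Therefore $f|_{K_{1}}\neq0$. But $K_{1}$ is semistable of slope $>\mu$ and $A$ has slopes $\leq\mu$, a contradiction.
\end{proof}

\section{Non-emptiness of moduli spaces}\label{sec-exist}

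We now construct stable sheaves for which \eqref{cond1} holds with equality.

\subsection{Preparatory lemmas}

A smooth $Y\in|H|$ is a blow-up of $\PB^{2}$ in $9-d\geq5$ points. For $1\leq e\leq4$, a general conic through $6-e$ of these points gives a smooth rational curve $R_{e}\subset Y$ of degree $e$. Put $R_{0}:=0$.

Write $n=jd+e\geq1$ with $0\leq e<d$. For $j\geq1$, the divisor $jH+R_{e}$ on $Y$ is nef and big, and hence base point free since $d\geq2$. By Bertini's theorem and adjunction, $X$ thus contains a smooth connected curve of degree $n$ and genus $\pi(n)$, for every $n\geq1$.

The next lemma is Serre's construction. For $C\subset Y$, the duals of these sheaves are of the kind considered in \cite[Lemma 5.1]{BBF+}.

\begin{lem}\label{lem-Serre}
Let $C\subset X$ be a smooth connected curve of degree $m$ and genus $g$. The space $\Ext^{1}(I_{C}(H),\CO_{X})\cong H^{0}(\omega_{C}(H))$ has dimension $m+g-1$. For a subspace $W$ of dimension $r-1$, the extension
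$$
0\to W^{\vee}\otimes\CO_{X}\to F_{W}\to I_{C}(H)\to0
$$
is stable, with $[F_{W}]=(r,1,m,g)$ and $H^{1}(F_{W}(-H))=0$. If $W\neq0$, then $F_{W}$ is reflexive, and $\CExt^{1}(F_{W},\CO_{X})$ is the cokernel of $W\otimes\CO_{C}\to\omega_{C}(H)$.
\end{lem}

\begin{proof}
We have $\CExt^{1}(I_{C}(H),\CO_{X})\cong\omega_{C}(H)$ and $H^{\bullet}(\CO_{X}(-H))=0=H^{1}(I_{C})$. This gives the assertions on $\Ext^{1}$, $\CExt^{1}$ and $H^{1}$. If $W\neq0$, then $F_{W}$ has homological dimension at most one and is locally free outside a finite set, so it is reflexive.

If $F_{W}$ is not stable, it has a stable quotient $Q$ with $c(Q)\leq0$. As $\Hom(I_{C}(H),Q)=0$, the sheaf $Q$ has a non-zero section, so $Q\cong\CO_{X}$. But $\Hom(F_{W},\CO_{X})=0$, since $W\to\Ext^{1}(I_{C}(H),\CO_{X})$ is injective.
\end{proof}

\begin{lem}\label{lem-ext}
Let $(r_{i},c_{i})$ be as in \S\ref{sec-farey}. Let $F_{i}$ be stable with $(r(F_{i}),c(F_{i}))=(r_{i},c_{i})$. Suppose that $F_{1}$ is reflexive and $\chi(F_{2},F_{1})<0$. Then there is a non-split extension
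$$
0\to F_{1}\to F\to F_{2}\to0,
$$
and $F$ is stable. It is reflexive in each of the following cases:
\begin{enumerate}
\item[(i)] $F_{2}$ is reflexive;
\item[(ii)] $H^{1}(F_{1}(-H))=0$ and $F_{2}=I_{C}(H)$, where $C$ is a smooth connected curve along which $F_{1}$ is locally free.
\end{enumerate}
\end{lem}

\begin{proof}
By stability, $\Ext^{3}(F_{2},F_{1})\cong\Hom(F_{1},F_{2}(-2H))^{\vee}=0$. Hence $\Ext^{1}(F_{2},F_{1})\neq0$.

Suppose that a non-split extension $F$ is not stable. Then it has a stable subsheaf $G$ with $r(G)<r$ and $\mu(G)>\mu$, so $\mu(G)\geq\mu_{2}$. The map $G\to F_{2}$ is non-zero, hence an isomorphism in codimension one. Thus the extension splits outside a subset of codimension two. The resulting retraction $F\to F_{1}$ extends over $X$ because $F_{1}$ is reflexive, a contradiction.

Case (i) is clear. In case (ii), $F^{\vee\vee}/F_{1}$ is torsion-free because $F_{1}$ is reflexive. So it equals $I_{Z}(H)$ for a subscheme $Z\subset C$. If $Z\neq C$, then $Z$ is finite and $\Ext^{2}(\CO_{Z},F_{1})=0$. Together with $H^{1}(F_{1}(-H))=0$, this gives $\Ext^{1}(I_{Z}(H),F_{1})=0$, and the extension splits. Hence $Z=C$ and $F=F^{\vee\vee}$.
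\end{proof}

\subsection{Extremal sheaves}

For a pair $(r,c)$, put
$$
\bar s:=dc-(d-1)r,\qquad \bar y:=dr-(d+1)c .
$$
Then $(r,c)=\bar s\,(d+1,d)+\bar y\,(d,d-1)$ and $d(r-c)=r-\bar s$. Moreover,
\begin{equation}\label{slope-sy}
ds+(d-1)y\leq\mu\big((d+1)s+dy\big)\iff s\bar y\leq y\bar s .
\end{equation}

Consider triples $(b,x,s)$ of non-negative integers with $x=0$ when $b=0$. We allow $s>0$ only if $1-\frac1d<\mu\leq\frac{d}{d+1}$, that is, only if $\bar s>0$ and $\bar y\geq0$. Put $y:=\lceil s\bar y/\bar s\rceil$ if $s>0$, and $y:=0$ otherwise. Call the triple \emph{admissible} if $b+ds+(d-1)y\leq c$. In that case set
$$
v(b,x,s):=\Big(r,\ c,\ \Big\lceil\frac{c-b}{\mu}\Big\rceil+db+x-s,\ b-1+\pi(d+x)-y\Big).
$$
If $s>0$, then $ds+(d-1)y\geq sc/\bar s$. So $s\leq\bar s$, and $s=\bar s$ forces $b=0$. A subscript $i$ on $v$, $\bar s$ or $\bar y$ refers to the parent $(r_{i},c_{i})$.

\begin{prop}\label{prop-exist0}
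Let $\gcd(r,c)=1$ with $1\leq c\leq r$, and let $(b,x,0)$ be admissible. Suppose that $\mu\geq\frac1d$, or that $\mu\in\Sigma$ and $b=c$. Then there is a stable sheaf $F$ with $[F]=v(b,x,0)$. If $x=0$, we can arrange that $H^{1}(F(-H))=0$, and that $F$ is reflexive unless $r=1$.
\end{prop}

\begin{proof}
We use induction on $c$. For $c=1$ we apply Lemma \ref{lem-Serre}. If $b=0$, then $r\leq d$, and we take a smooth rational curve of degree $r$. If $b=1$, then $r\leq d+1$, and we take a curve of degree $d+x$ and genus $\pi(d+x)$. When $r=1$ and $x=0$, the curve is a line or an intersection of two members of $|H|$, and it can be chosen to miss any finite set.

Let $c\geq2$, and put $b_{2}:=\min\{b,c_{2}\}$ and $b_{1}:=b-b_{2}$. If $\mu>\frac1d$, both parents are at least $\frac1d$. If $\mu<\frac1d$, both lie in $\Sigma$ and $b_{i}=c_{i}$. By induction there are stable sheaves with
$$
[F_{1}]=v_{1}(b_{1},0,0),\qquad [F_{2}]=v_{2}(b_{2},x,0),
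$$
and $F_{1}$ is reflexive. These classes add up to $v(b,x,0)$, by \eqref{ceil} with $j=c-b$. Since $b_{1}=0$ or $b_{2}=c_{2}$, we have
\begin{equation}\label{cross}
r_{2}g_{1}-r_{1}g_{2}\leq r_{2}b_{1}-r_{1}b_{2}\leq0 .
\end{equation}

{\bf Case 1:} $\mu>\frac1d$. Then $m_{i}\geq r_{i}$, so \eqref{euler} and \eqref{cross} give
$$
\frac{\chi(F_{2},F_{1})}{r_{1}r_{2}}\leq(1-\mu_{2})(d\mu_{1}-1)-\mu_{1}.
$$
The right side is negative if $d\mu_{1}=1$. Otherwise it is strictly less than
$$
(1-\mu_{1})(d\mu_{1}-1)-\mu_{1}=d\mu_{1}(1-\mu_{1})-1,
$$
which is non-positive because $d\leq4$.

{\bf Case 2:} $\mu<\frac1d$. Then $(m_{1},g_{1})=(dc_{1},c_{1})$, $m_{2}\geq dc_{2}$ and $g_{2}\geq c_{2}$. By \eqref{euler} and Lemma \ref{lem-num}, $\chi(F_{2},F_{1})\leq u<0$.

In both cases Lemma \ref{lem-ext} produces $F$. If $x=0$, the vanishing of $H^{1}(F(-H))$ is inherited from the $F_{i}$. Reflexivity follows from Lemma \ref{lem-ext}(i) when $r_{2}\geq2$. When $r_{2}=1$, it follows from Lemma \ref{lem-ext}(ii), once the curve is chosen to miss the finitely many singular points of $F_{1}$.
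\end{proof}

\begin{prop}\label{prop-exist1}
Let $\gcd(r,c)=1$ and $\mu\in\Sigma$, and let $(b,x,s)$ be admissible with $s>0$. Then there is a stable sheaf $F$ with $[F]=v(b,x,s)$, which is reflexive if $x=0$.
\end{prop}

\begin{proof}
Suppose first that $s=\bar s$, so that the required class is $(r,c,r-\bar s,-\bar y)$. Since $1-\mu\in\Sigma$, Proposition \ref{prop-exist0} gives a stable reflexive sheaf $G$ with $[G]=(r,r-c,d(r-c),r-c)$. Put $F:=G^{*}$. Then $m(F)=r-\bar s$, and \eqref{dual} gives $g(F)\geq-\bar y$. By Corollary \ref{cor-equality}, $F\in\T$. So Proposition \ref{prop-growth} and \eqref{slope-sy} give $g(F)\leq-\bar y$, and $F$ has the required class.

Now let $0<s<\bar s$, and use induction on $r$. The parents lie in $[\frac{d-1}{d},\frac{d}{d+1}]$, so $\bar s_{i},\bar y_{i}\geq0$. They satisfy $\bar y_{1}\bar s_{2}-\bar y_{2}\bar s_{1}=1$. Since $\bar s\geq2$, this implies $\bar s_{1},\bar s_{2}\geq1$. Put
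$$
s_{1}:=\min\{s,\bar s_{1}\},\quad s_{2}:=s-s_{1},\quad b_{2}:=\min\{b,c_{2}\},\quad b_{1}:=b-b_{2},
$$
and $y_{i}:=\lceil s_{i}\bar y_{i}/\bar s_{i}\rceil$. Applying \eqref{ceil} to the vectors $(\bar y_{i},\bar s_{i})$ gives $y=y_{1}+y_{2}$.

The triples $(b_{1},0,s_{1})$ and $(b_{2},x,s_{2})$ are admissible. Indeed, if $s_{2}=0$, then $ds+(d-1)y$ is at most both $c_{1}$ and $c-b$, hence at most $c_{1}-b_{1}$. If $s_{2}>0$, then $ds_{1}+(d-1)y_{1}=c_{1}$, so $b_{1}=0$ and $b_{2}+ds_{2}+(d-1)y_{2}\leq c_{2}$.

By induction and Proposition \ref{prop-exist0}, there are stable sheaves with $[F_{1}]=v_{1}(b_{1},0,s_{1})$ and $[F_{2}]=v_{2}(b_{2},x,s_{2})$. The first is reflexive, and so is the second if $x=0$. Their classes add up to $v(b,x,s)$ by \eqref{ceil}. By Lemma \ref{lem-ext}, it remains to show $\chi(F_{2},F_{1})<0$. Write $e_{i}:=r_{i}-c_{i}$. Theorem \ref{thm-BG} gives $m_{i}\geq de_{i}$.

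{\bf Case 1:} $s_{2}=0$. Then $m_{2}\geq r_{2}\geq de_{2}$, and \eqref{cross} holds. So
$$
\chi(F_{2},F_{1})\leq de_{2}(2c_{1}-r_{1})-c_{1}r_{2}\leq r_{2}(c_{1}-r_{1})<0 .
$$

{\bf Case 2:} $s_{2}>0$. Then $(m_{1},g_{1})=(de_{1},-\bar y_{1})$ and $g_{2}\geq-\bar y_{2}$. Substituting in \eqref{euler} gives
$$
\chi(F_{2},F_{1})\leq r_{1}r_{2}-de_{1}(r_{2}+e_{2})-1 .
$$
This is negative by Lemma \ref{lem-num} applied to $1-\mu$, whose parents are $e_{2}/r_{2}<e_{1}/r_{1}$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

The following lemma reduces existence to the extremal classes.

\begin{lem}\label{lem-modify}
If $(r,c,m,g)$ is the class of a semistable sheaf, then so is $(r,c,m,g-1)$. If $c<r$, then so is $(r,c,m+1,g)$.
\end{lem}

\begin{proof}
Semistability is unaffected by changes in codimension two. For the first claim, take the kernel of a surjection $F\to\CO_{p}$. For the second, choose a line $\ell$ along which $F$ is locally free. Since $c<r$, there is a surjection $F\to\CO_{\ell}(j)$ with $j\leq0$. Its kernel has class $(r,c,m+1,g-j)$, and we apply the first claim $-j$ times.
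\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\mu\in\Sigma$.

\emph{Necessity.} Let $F$ be semistable, take the decomposition \eqref{split}, and put $b:=c(B)$ and $x:=x(B)$. If $b=0$, then $B=0$ and $x=0$. By Proposition \ref{prop-Cast}, it suffices to find $s,y\geq0$ satisfying \eqref{cond2} and
\begin{equation}\label{need}
m(A)\geq\lceil c(A)/\mu\rceil-s,\qquad g(A)\leq-y .
\end{equation}
Recall that $A$ has slopes in $(0,\mu]$ and that $g(A)\leq0$.

{\bf Case 1:} $\mu\leq\frac1d$. By Lemma \ref{lem-split}(4) and Theorem \ref{thm-BG}, every non-zero subobject of $F$ has $c>0$ and $x\geq0$. So $F\in\CC$ and $A=0$. Take $s=y=0$.

{\bf Case 2:} $\mu>\frac1d$. Let $A'\subset A$ be the part of the Harder--Narasimhan filtration with slopes $>1-\frac1d$. Let $(s',y')$ be the values of $(\bar s,\bar y)$ for $A'$. By Theorem \ref{thm-BG},
$$
m(A')\geq r(A')-s'\geq\frac{c(A')}{\mu}-s',\qquad m(A/A')\geq\frac{c(A/A')}{\mu}.
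$$
Hence $s_{0}:=\lceil c(A)/\mu\rceil-m(A)\leq s'$. If $s_{0}\leq0$, take $s=y=0$.

Otherwise $A'\neq0$, so $\mu>1-\frac1d$. Take $s:=s_{0}$ and $y:=\lceil s\bar y/\bar s\rceil$. Since $s\leq r(A)-m(A)$, Proposition \ref{prop-growth} and \eqref{slope-sy} give $y\leq-g(A)$. This proves \eqref{need}. The inequality $\mu(A')\leq\mu$ reads $s'\bar y\leq y'\bar s$, so $y\leq y'$. Therefore
$$
ds+(d-1)y\leq ds'+(d-1)y'=c(A')\leq c-b .
$$
Together with \eqref{slope-sy}, this proves \eqref{cond2}.

\emph{Sufficiency.} Let $(b,x,s,y)$ satisfy \eqref{cond1} and \eqref{cond2}. Decreasing $y$, we may assume that it is the value attached to $s$ in Section \ref{sec-exist}. Then $(b,x,s)$ is admissible. If $\mu<\frac1d$, we may also replace $b$ by $c$, as this only weakens \eqref{cond1}. By Lemma \ref{lem-modify}, it is enough to realize $v(b,x,s)$. When $\gcd(r,c)=1$, this is done by Propositions \ref{prop-exist0} and \ref{prop-exist1}.

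In general, write $(r,c)=n(r_{0},c_{0})$ with $\gcd(r_{0},c_{0})=1$, and take $n$ summands of type $(r_{0},c_{0})$. Distribute $s$ among them starting from the first, filling each up to $\bar s/n$ before moving on. Distribute $b$ starting from the last, filling each up to $c_{0}$. Assign $x$ to the last summand.

In each distribution at most one summand is partly filled, so the ceilings add up. The inequality $b+ds+(d-1)y\leq c$ then shows that all $n$ triples are admissible. The direct sum of the corresponding stable sheaves is semistable of class $v(b,x,s)$.
\end{proof}

\begin{rem}\label{rem-sharp}
For $\mu\in\Sigma$, equality in Theorem \ref{thm-BG} is attained by $v(c,0,0)$ if $\mu\leq\frac1d$, by $v(0,0,0)$ if $\frac1d\leq\mu\leq1-\frac1d$, and by $v(0,0,\bar s)$ otherwise.
\end{rem}

Now let $X$ be a cubic threefold. Recall that $\Ku(X)$ consists of the objects $E$ with $H^{\bullet}(E)=H^{\bullet}(E(-H))=0$. Such an object satisfies $[E(H)]=(r,c,r,0)$.

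\begin{cor}\label{cor-Ku}
Let $d=3$ and $\frac13<\frac cr<\frac23$. There are semistable sheaves $F$ with $[F]=(r,c,r,0)$, and for each of them $F(-H)$ is a vector bundle in $\Ku(X)$. In particular, there is a stable vector bundle with Chern character $(5,-2H,-\frac23H^{2},\frac13H^{3})$.
\end{cor}

\begin{proof}
Existence follows from Theorem \ref{thm-main}. In this range, a semistable sheaf has $m\geq\lceil(c-b)/\mu\rceil+3b\geq r$, where $b=c(B)$ in \eqref{split}. So if $m=r$, then $b=0$. The sheaf then lies in $\T$, and $g=-h^{1}(F(-H))\leq0$.

Applying this to $F^{\vee\vee}$ shows that $F$ is reflexive. Applying it to $F^{*}$ and using \eqref{dual} shows that $F$ is locally free and $g(F^{*})=0$. Thus $F(-H)$ and $F^{\vee}$ have no cohomology, and $F(-H)\in\Ku(X)$ by Serre duality. The last statement is the case $(r,c)=(5,3)$.
\end{proof}

\begin{rem}
For $d=3$ and $(r,c)=(5,3)$, Theorem \ref{thm-main} gives $m\geq5$. The largest $g$ is $0,0,1,2,3$ for $m=5,\dots,9$, and $\pi(m-4)$ for $m\geq10$. The bound $m\geq5$, and the bound on $g$ for $m=5$, were proved in \cite[Lemma 4.4]{MY24}.
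\end{rem}

\section{Proof of Theorem \ref{thm-ends}}\label{sec-ends}

Near the integers, we need a second bound on $\ch_{2}$.

\begin{prop}\label{prop-rank}
A sheaf with slopes in $(0,1)$ satisfies $r\leq m+\pi(m)$.
\end{prop}

\begin{proof}
We use induction on $m$. Every Harder--Narasimhan factor has $m>0$, so by \eqref{pi} we may assume that the sheaf $F$ is non-zero and semistable. We may further assume that it is reflexive and, exchanging $F$ and $F^{*}$, that $\mu\geq\frac12$. Take the decomposition \eqref{split}.

If $B=0$, then $g(F)\leq0$. So \eqref{dual} and Corollary \ref{cor-g} give $r-m\leq g(F^{*})\leq\pi(m)$.

If $B\neq0$, then $m(A)<m$, so $r(A)\leq m(A)+\pi(m(A))$ by induction. Since $c(A)\leq\mu\,r(A)$, we also have $r(B)\leq c(B)/\mu\leq2c(B)\leq m(B)$. Adding the two inequalities finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ends}]
For a semistable sheaf $F$, we use the decomposition \eqref{split}, with $b=c(B)$ and $x=x(B)$. For existence, Lemma \ref{lem-modify} again reduces us to the extremal classes.

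(1) The sheaf $A$ has slopes in $(0,1]$, so $m(A)\geq0$. By Remark \ref{rem-trivial}, the evaluation map $H^{0}(A(-H))\otimes\CO_{X}(H)\to A$ is injective. Hence $g(A)\leq h^{0}(A(-H))\leq c(A)=r-b$.

If $b>0$, then $m\geq d+x$, and Proposition \ref{prop-Cast} gives $g\leq r-1+\pi(m)$. If $b=0$, then $g\leq r$. Equality forces $F\cong\CO_{X}(H)^{\oplus r}$, and so $m=0$. The bounds are attained by $\CO_{X}(H)^{\oplus r}$ and by $\CO_{X}(H)^{\oplus(r-1)}\oplus I_{C}(H)$, where $C$ has degree $m$ and genus $\pi(m)$.

(2) Necessity follows from Proposition \ref{prop-rank} and Corollary \ref{cor-g}. For existence, apply Lemma \ref{lem-Serre} to a curve of degree $m$ and genus $\pi(m)$.

(3) If $b=c$, then $A=0$. Otherwise $r(A)>c(A)=r-1-b\geq1$, so $m(A)\geq\varrho(r-b)$ by Proposition \ref{prop-rank}. Since $g(A)\leq0$, necessity follows from Proposition \ref{prop-Cast}.

For existence, we first construct for each $n\geq1$ a stable reflexive sheaf $G_{n}$ with
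$$
[G_{n}]=(n,n-1,\varrho(n),0),\qquad H^{1}(G_{n}(-H))=0 .
$$
Take $G_{1}:=\CO_{X}$, and obtain $G_{2}$ from a smooth conic by Lemma \ref{lem-Serre}.

For $n\geq3$, put $k:=\varrho(n)$. Choose a smooth connected curve $C$ of degree $k$ and genus $\pi(k)$, and an effective divisor $Z\subset C$ of degree $k+\pi(k)-n$. There is a subspace $W\subset H^{0}(\omega_{C}(H-Z))$ of dimension $n-1$. Put $G_{n}:=F_{W}^{*}$. The sheaf $\CExt^{1}(F_{W},\CO_{X})$ has length at least $\deg Z$, so $g(G_{n})\geq0$ by \eqref{dual}.

We have $\varrho(2)=2$ and $\varrho(j+1)\leq\varrho(j)+1$ for $j\geq2$. Hence $\varrho(n)<\varrho(n-j)+dj$ for $1\leq j\leq n-1$. By the necessity argument, the quotient $B$ of $G_{n}$ must therefore vanish. So $G_{n}\in\T$ and $g(G_{n})=-h^{1}(G_{n}(-H))$. Both sides are thus zero, as required.

Now start from $G_{r-b}$ and extend $b$ times by sheaves $I_{C}(H)$, using Lemma \ref{lem-ext}. In the first $b-1$ steps, let $C$ be the intersection of two general members of $|H|$. These steps preserve reflexivity and the vanishing of $H^{1}$. In the last step, let $C$ have degree $d+x$ and genus $\pi(d+x)$. At every step $g_{1}\leq c_{1}$, $m_{2}\geq2$ and $g_{2}\geq1$, so \eqref{euler} gives
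$$
\chi(I_{C}(H),F_{1})\leq g_{1}-2(r_{1}+c_{1})<0 .
$$
The result is a stable sheaf of class $(r,\ r-1,\ \varrho(r-b)+db+x,\ b-1+\pi(d+x))$.
\end{proof}

\begin{rem}\label{rem-low}
Let $r\leq2d+2$ and $2\leq c\leq r-2$. Then $\frac{1}{d+1}\leq\mu\leq\frac{d}{d+1}$. The only such slope strictly between $\frac{1}{d+1}$ and $\frac1d$ is $\frac{2}{2d+1}$, which exceeds $\theta$. By symmetry, Theorem \ref{thm-main} applies to all these pairs $(r,c)$. The remaining values $c=1,r-1,r$ are covered by Theorem \ref{thm-ends}.
\end{rem}

\end{document}
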